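# Ramsey numbers of daisies and bit-fixing extractors for very small entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove tower-type lower bounds for Ramsey numbers of daisies with unrestricted kernel, answering a question of Pudlák, Rödl and Sales. The tower height is optimal for four or more colours. The previous lower bound was a single exponential. We also show that $k^{\Omega(1)}$ bits can be extracted from $(n,k)$-bit-fixing sources once $k\ge(\log^*n)^{O(1)}$. This was previously known only for $k$ at least about $\log\log n$, and the new range is optimal up to the exponent.

## 1. Introduction

Let $t_0(x)=x$, $t_{i+1}(x)=2^{t_i(x)}$ and $[N]=\{0,\dots,N-1\}$. Let $\log^*n$ be the least $h$ with $t_h(1)\ge n$.

**Daisies.** For disjoint sets $K,M$ with $|M|=m$, the family $\{K\cup P:P\in M^{(r)}\}$ is an *$(r,m)$-daisy* with kernel $K$. Let $D_r(m;q)$ be the least $n$ such that every $q$-colouring of all subsets of $[n]$ contains a monochromatic $(r,m)$-daisy. The best known bounds were
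$$q^{cm^{r-1}}\le D_r(m;q)\le R_r(m;q)\le t_{r-1}(Cm),$$
where $R_r$ is the classical Ramsey number. The lower bound is due to Pudlák, Rödl and Sales [PRS], and the last inequality to Erdős and Rado.

Tower-type lower bounds were known only for variants: for kernels that are small or do not interleave with $M$, and for homogeneity in all petal sizes up to $r$ at once [PRS, S]. Problem 7.1 of [PRS] asks whether $D_r(m;2)$ grows like a tower whose height tends to infinity with $r$. Problem 7.2 asks whether it is doubly exponential for even one $r$. Both answers are yes.

**Theorem 1.** For every $r\ge3$ there is $c>0$ such that, for all large $m$,
$$D_r(m;2)\ge t_{r-2}(m^c)\qquad\text{and}\qquad D_r(m;4)\ge t_{r-1}(m^c).$$

Thus $D_r(m;q)=t_{r-1}(m^{\Theta(1)})$ for fixed $q\ge4$. For two colours the height equals the best known for $R_r(m;2)$.

**Extractors.** The daisy problem arose from the following question. An *$(n,k)$-bit-fixing source* is the uniform distribution on a $k$-dimensional subcube of $\{0,1\}^n$. A map $\{0,1\}^n\to\{0,1\}^m$ is an *extractor with error $\varepsilon$* if it sends every such source to within statistical distance $\varepsilon$ of uniform.

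Kamp and Zuckerman [KZ] extract $(\frac12-o(1))\log_2k$ bits for all $n$. Cohen and Shinkar [CS] extract $k-O(1)$ bits when $k\ge(1+o(1))\log\log n$. They also show that at most $\frac12\log_2k+O(1)$ bits can be extracted when $n$ exceeds a tower of height $k^2$. Pudlák and Rödl [PR] reached every fixed iterated logarithm when all fixed bits are zero. They left open whether extractors beating [KZ] exist for general bit-fixing sources below $\log\log n$.

**Theorem 2.** There is $k_0$ such that, whenever $n\ge k\ge\max\{k_0,(\log^*n)^{1000}\}$, there is an extractor for $(n,k)$-bit-fixing sources with $\lfloor k^{1/300}\rfloor$ output bits and error $2k^{-1/1000}$.

So the entropy at which more than logarithmically many bits become extractable is $(\log^*n)^{\Theta(1)}$. The exponents are not optimised. We do not obtain $\Omega(k)$ output bits, and we make no claim of efficiency.

**Method.** Basu, Dobak, Rödl and Sales [BDRS] run the Erdős–Hajnal stepping-up induction on sparse *ordered* configurations instead of cliques. They enlarge the family of configurations until it is closed under projection along combs, and they colour non-combs by shape. We apply this idea to ordered octahedra with a nonzero colour sum. Such an octahedron cancels the contribution of any kernel to the subset-sum colouring, which [PRS] used for the all-petal-sizes variant.

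Theorem 2 adds a polynomial method in the spirit of [DW, DGW] and a tree decomposition similar to that of [PR]. As in [CS], its last step is a random function.

## 2. Trees and combs

For distinct $x,y\in[2^N]$, let $\delta(x,y)\in[N]$ be the highest binary position in which they differ. If $x<y<z$, then $\delta(x,y)\ne\delta(y,z)$, and $\delta(x,z)$ is the larger of the two.

For $Y=\{y_1<\dots<y_u\}$, put $\delta_i=\delta(y_i,y_{i+1})$ and $\delta(Y)=\{\delta_1,\dots,\delta_{u-1}\}$. Splitting $Y$ at its unique largest $\delta_i$ and recursing gives an ordered binary tree $T(Y)$ with leaf set $Y$. Its isomorphism type is the *shape* of $Y$. For $Y\subseteq M$, the tree $T(Y)$ is the subtree of $T(M)$ spanned by $Y$, with one-child nodes suppressed. A *cherry* is a pair of sibling leaves.

The set $Y$ is a *left comb* if the $\delta_i$ increase and a *right comb* if they decrease. Its *base* is $\min Y$ or $\max Y$, respectively. Subsets of a comb are combs of the same kind. If $C$ is a comb with base $c$, then $\lambda(y)=\delta(c,y)$ is strictly monotone on $C^-=C\setminus\{c\}$, and
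$$\delta(Y)=\lambda(Y^-)\qquad\text{for nonempty }Y\subseteq C^-.\tag{1}$$

**Lemma 3.**

(a) If $T(M)$ has height at least $2w$, then $M$ contains a comb of size $w+1$.

(b) If $T(M)$ has height less than $2w$ and $|M|>(2w)^{d-1}$, then $M$ has subsets of every shape of height at most $d$.

*Proof.* (a) At least $w$ subtrees hang on the same side of a longest path. Take a leaf of each and the end of the path.

(b) It suffices to find the complete shape of height $d$. We induct on $d$, the case $d=1$ being clear. Suppose this shape is absent. Then the nodes whose subtrees contain the complete shape of height $d-1$ form a path from the root. At most $2w$ subtrees hang from this path, each with at most $(2w)^{d-2}$ leaves, a contradiction. ∎

## 3. Proof of Theorem 1

Fix $r$, and let $\Gamma$ be a nonzero finite vector space over $\mathbb F_2$. A *$u$-octahedron* $O$ is a collection of $u$ disjoint pairs. A *transversal* consists of one point from each pair. For a $\Gamma$-valued function $f$ on $u$-sets, let $f(O)$ be the sum of $f$ over all $2^u$ transversals.

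**Lemma 4.** Let $f:[N]^{(r)}\to\Gamma$. If every $m$-set contains an $r$-octahedron $O$ with $f(O)\ne0$, then $D_r(m;|\Gamma|)>N$.

*Proof.* Colour $X$ by $\chi(X)=\sum_{Y\in X^{(r)}}f(Y)$. Given $K$ and $M$, choose such an $O$ in $M$ and sum $\chi(K\cup P)$ over its transversals $P$. An $r$-set that misses some pair of $O$ is counted an even number of times. Every other $r$-set is a transversal and is counted once. So the sum is $f(O)\neq0$. For a monochromatic daisy it would be zero. ∎

Let $f$ be defined on $u$-sets, where $2\le u\le r$, and let $a+b=r-u$. Define the *lift* $f^{a,b}$ on $r$-sets by deleting the $a$ smallest and $b$ largest points and applying $f$. Call $f$ *$m$-good* if, for every lift, every $m$-set contains an octahedron $O$ with $f^{a,b}(O)\ne0$. This is the property that survives projection along combs.

**Lemma 5.** Let $O$ be a $u$-octahedron in $M$ with $f(O)\ne0$. Suppose that its two smallest points form a pair $\pi$ and its two largest points form a pair $\pi'$. Suppose also that $M$ has $r$ points below $\pi$, $r$ points above $\pi'$, and $r$ points outside $O$ between $\pi$ and $\pi'$. Then every lift $f^{a,b}$ is nonzero on some octahedron in $M$.

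*Proof.* Call the spare points low, high and middle, respectively. Add $a$ low–middle pairs and $b$ middle–high pairs to $O$, and fix the choices in the new pairs. If fewer than $a$ low points are chosen, the point chosen from $\pi$ is deleted by the lift, so these terms cancel in pairs. The same holds with $\pi'$ if fewer than $b$ high points are chosen. The one remaining choice contributes $f(O)$. ∎

**Lemma 6.** For large $m$ and $N=\lfloor2^{m/10}\rfloor$, there is an $m$-good $\phi:[N]^{(2)}\to\mathbb F_2$.

*Proof.* Choose $\phi$ uniformly at random. In each $m$-set fix consecutive intervals of sizes $r,t,r,t,r$, where $t\ge m/3+1$. Consider the 2-octahedra with one pair in each interval of size $t$. All their sums vanish with probability $2^{-(t-1)^2}$. Since $N^m2^{-m^2/9}<1$, a union bound and Lemma 5 finish the proof. ∎

Call a $u$-set *special* if $\delta_1>\delta_{u-1}$ and $\delta_{u-1}>\delta_i$ for all $1<i<u-1$. Given $g:[N]^{(u-1)}\to\Gamma$, define $f$ on $[2^N]^{(u)}$ as follows. For $u\ge4$, fix a nonzero $\gamma\in\Gamma$ and put
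$$f(Y)=\begin{cases}g(\delta(Y))&\text{if $Y$ is a comb,}\\ \gamma&\text{if $Y$ is special,}\\0&\text{otherwise.}\end{cases}$$
For $u=3$, put $f(Y)=\big(g(\delta(Y)),\mathbf 1[Y\text{ is special}]\big)\in\Gamma\times\mathbb F_2$.

**Lemma 7 (stepping up).** If $3\le u\le r$ and $g$ is $m$-good, then $f$ is $(2m)^{6r}$-good.

*Proof.* Let $|M|=(2m)^{6r}$. Suppose first that $M$ contains a comb $C$ of size $m+1$. By (1), for $r$-sets $Y\subseteq C^-$ the value $f^{a,b}(Y)$ is $g^{a+1,b}(\lambda(Y))$ for a left comb and $g^{b+1,a}(\lambda(Y))$ for a right comb. (For $u=3$, take the first coordinate of $f$.) So the goodness of $g$ gives the required octahedron.

Otherwise, by Lemma 3, $M$ contains every shape with at most $6r$ leaves. Choose points and sets $x<x'<U<V<y'<y$, with $|U|=|V|=u-2+r$, whose tree is
$$\big(x,\ (((x',U),(V,y')),\ y)\big),$$
together with $r$ points below $x$ and $r$ points above $y$. Let $O$ consist of $\{x,x'\}$, $\{y',y\}$ and $u-2$ disjoint pairs joining $U$ to $V$. Write $S$ for the part of a transversal in $U\cup V$. The special transversals are as follows.

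| End points | Special exactly when | Number |
|---|---|---|
| $x,y$ | always | $2^{u-2}$ |
| $x',y$ | never | $0$ |
| $x,y'$ | $S\subseteq U$ or $S\subseteq V$ | $2$ |
| $x',y'$ | $S\subseteq V$ | $1$ |

The total is odd, so $f(O)\ne0$ when $u=3$.

For $u\ge4$ we check that combs contribute zero. If $S\subseteq U$ or $S\subseteq V$, then $\delta_1$ and $\delta_{u-1}$ both exceed the intermediate values, so the transversal is not a comb. If $S$ meets $V$ and has at least two points in $U$, then $\delta_2$ is smaller than both $\delta_1$ and a later value, so again it is not a comb. The case with $U$ and $V$ exchanged is symmetric.

This leaves $u=4$ with $S$ one of the two mixed choices. For fixed end points these two transversals have the same $\delta$-sequence, so they cancel. Hence $f(O)=\gamma$. For every $u\ge3$, Lemma 5 now completes the proof. ∎

For four colours, apply Lemma 7 to $\phi$ a total of $r-2$ times. This gives an $m^{O_r(1)}$-good $\mathbb F_2^2$-valued function on the $r$-subsets of $t_{r-2}(N)$ points.

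For two colours, start from $g(y_1,y_2,y_3)=\phi(y_2,y_3)$. It is $m$-good because its lifts are lifts of $\phi$. Applying Lemma 7 a total of $r-3$ times gives an $m^{O_r(1)}$-good $\mathbb F_2$-valued function on $t_{r-3}(N)$ points. Lemma 4 now proves Theorem 1. ∎

## 4. The extractor

Let $R=\lfloor k^{1/1000}\rfloor$, which is large, and let $h=\log^*n\le R$. A source of larger dimension is a mixture of sources of smaller dimension, so we may assume $k=R^{1000}$. Put $n_j=t_j(1)$. Padding with zeros, we may assume $n=n_h$. Set
$$\Delta=7R^2,\qquad\rho=R^4,\qquad b=R^{16},\qquad S=R^{111},$$
and fix a prime $p$ with $b<p\le2b$.

The *type* of a subset of $[n_0]$ is its size. The type of $Y\subseteq[n_{j+1}]$ consists of $|Y|$, the relative order (with ties) of the $\delta_i$, and the type of $\delta(Y)\subseteq[n_j]$. Call a function of $Y$ *definable* if it depends only on the type.

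The shape of $Y$ is definable, and so is $g(\delta(Y))$ for definable $g$. Moreover, the type of $Y$ determines the type of the subset $Y'$ occupying any given positions. This follows by induction: the $\delta$-sequence of $Y'$ consists of interval maxima of that of $Y$, so its order and the positions of $\delta(Y')$ within $\delta(Y)$ are determined.

Subsets of $[n]$ of size at most $\Delta$ have $L\le\Delta^{3\Delta R}$ types. Write $x_Y=\prod_{y\in Y}x_y$, and define $F:\{0,1\}^n\to\mathbb F_p^L$ by
$$F_\tau(x)=\sum_{Y\text{ of type }\tau}x_Y.$$
If $f$ is a definable $\mathbb F_p$-valued function on $u$-sets with $u\le\Delta$, then $P_f=\sum_Yf(Y)x_Y$ is a linear combination of the coordinates of $F$.

**Proposition 8.** For every $(n,k)$-bit-fixing source $X$ and every $\mathcal T\subseteq\mathbb F_p^L$ with $|\mathcal T|<2^\rho$, we have $\Pr[F(X)\in\mathcal T]\le1/(2R)$.

*Proof of Theorem 2 from Proposition 8.* On any $k$-dimensional subcube, $F$ is an $L$-tuple of multilinear polynomials of degree at most $\Delta$ in $k$ variables. Since $\log_2\big(L(k+1)^\Delta\log_2p\big)=O(R^3\log R)$, the variable $F(X)$ has at most $2^{2^{\rho/2}}$ possible distributions $\mu$. For each of them, fewer than $2^\rho$ points have mass above $2^{-\rho}$. By Proposition 8, these points have total mass at most $1/(2R)$.

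Let $m=\lfloor k^{1/300}\rfloor\le\rho/2$, and let $G:\mathbb F_p^L\to\{0,1\}^m$ be uniformly random. For $A\subseteq\{0,1\}^m$, Hoeffding's inequality shows that
$$\Big|\sum_{\mu(y)\le2^{-\rho}}\mu(y)\big(\mathbf 1[G(y)\in A]-|A|2^{-m}\big)\Big|>\frac1{2R}$$
has probability at most $2\exp(-2^\rho/(2R^2))$. A union bound over $\mu$ and $A$ gives a $G$ for which $G\circ F$ has error at most $1/R$. ∎

The remaining sections prove Proposition 8.

## 5. An algebraic lemma

Give Boolean variables $z_1,\dots,z_N$ positive weights. The weight of a monomial is the sum of the weights of its variables. Identify functions $\{0,1\}^N\to\mathbb F_p$ with multilinear polynomials, and let $\mathbb A=\mathbb F_p[z]/(z_1^2,\dots,z_N^2)$.

**Lemma 9.** Let each of $\sigma_1,\dots,\sigma_s\in\mathbb A$ be a sum of $b$ monomials of equal weight and of degree between 1 and 3, with all $sb$ monomials on disjoint sets of variables. Give an indeterminate $T_i$ the weight of $\sigma_i$. Let $g_1,\dots,g_\rho\in\mathbb F_p[T_1,\dots,T_s]$ be algebraically independent, weighted-homogeneous and of degree at most $\Delta$.

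Suppose that each function $\varphi_i$ equals $g_i(\sigma)$, computed in $\mathbb A$, plus terms of weight smaller than that of $g_i$. Then for uniform $z$ and any set $\mathcal T$ with $|\mathcal T|<2^\rho$,
$$\Pr[(\varphi_1(z),\dots,\varphi_\rho(z))\in\mathcal T]\le2\rho\Delta/\sqrt b=14/R^2.$$

*Proof.* **Step 1: $\dim\mathbb A/(\sigma_i)\le2^{N+1}/\sqrt b$.** Let $Z$ be one of the monomials of $\sigma_i$. On the algebra generated by its variables, multiplication by $Z$ sends $1$ to $Z$ and kills all other monomials. The span of $1$ and $Z$ has at least a quarter of the dimension.

Taking tensor products, $\mathbb A$ splits into spaces on which $\sigma_i$ acts as $y_1+\dots+y_v$ acts on $\mathbb F_p[y_1,\dots,y_v]/(y_1^2,\dots,y_v^2)$. If a summand is chosen with probability proportional to its dimension, then $v$ stochastically dominates $\mathrm{Bin}(b,1/4)$.

For $p>v$, the inclusion matrix between the $j$-subsets and the $(j+1)$-subsets of a $v$-set has full rank over $\mathbb F_p$ [W]. So the cokernel on a summand has dimension $\binom v{\lfloor v/2\rfloor}\le2^v/\sqrt{v+1}$. Finally, $\mathbb E(v+1)^{-1/2}\le(\mathbb E(v+1)^{-1})^{1/2}\le2/\sqrt b$.

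**Step 2: if $H\ne0$ has degree at most $D$, then $\dim\mathbb A/(H(\sigma))\le2^{N+1}D/\sqrt b$.** The $\sigma_i$ act nilpotently on different tensor factors. By Jordan decomposition, $\mathbb A$ is a direct sum of modules $\mathbb F_p[T]/(T_1^{l_1},\dots,T_s^{l_s})$.

Let $\prod T_i^{e_i}$ be the lexicographically leading monomial of $H$. Modulo $H$, a summand is spanned by its monomials not divisible by this one. There are at most $\sum_ie_i\prod_{j\ne i}l_j$ of them. Summing over the summands gives $\sum_ie_i\dim\mathbb A/(\sigma_i)$, and Step 1 applies.

**Step 3.** As $|\mathcal T|<2^\rho$, some nonzero multilinear polynomial $Q$ in $\rho$ variables vanishes on $\mathcal T$. Give its $i$th variable the weight of $g_i$, and let $Q^*$ be its part of highest weight. By algebraic independence, $H=Q^*(g_1,\dots,g_\rho)$ is nonzero. Its degree is at most $\rho\Delta$.

Put $\Phi=Q(\varphi_1,\dots,\varphi_\rho)$. Replacing $z_i^2$ by $z_i$ lowers weight. Hence, for every multilinear monomial $\nu$, the function $\Phi\nu$ equals $H(\sigma)\nu$, computed in $\mathbb A$, plus terms of lower weight. By triangularity, multiplication by $\Phi$ on functions has rank at least that of multiplication by $H(\sigma)$ on $\mathbb A$.

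The former rank is the number of points where $\Phi\ne0$. So $\Phi$ has at most $\dim\mathbb A/(H(\sigma))$ zeros, and Step 2 finishes the proof. ∎

We will take each $\varphi_i$ to be some $P_f$, after conditioning on part of the source. If $F(X)\in\mathcal T$, then $(\varphi_i)$ lies in a linear image of $\mathcal T$, which also has fewer than $2^\rho$ points.

The *descendants* of $M\subseteq[n_j]$ are $M$ itself and, recursively, the descendants of $\lambda(C^-)\subseteq[n_{j-1}]$ for all combs $C\subseteq M$ with $|C|\ge3$. Call $M$ *tame* if every descendant has fewer than $S$ cherries. We distinguish two cases according to whether the set of free coordinates of $X$ is tame.

## 6. Tame sets

### Brushes

A *fork* of a tree is an internal node with no leaf child. Removing all forks and leaves produces disjoint paths, called *segments*. The leaves attached to a segment are its *teeth*. A tree with $c$ cherries has fewer than $2c$ segments. A segment ending in a cherry is a *bottom* segment.

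In a segment with at least three teeth, list the teeth from top to bottom and label each as a left or right child. The two leaves of a cherry instead receive the label of the preceding tooth. A *brush* is a maximal run of equally labelled teeth in a segment. It is both a comb and an interval of the leaf set.

**Lemma 10.** Suppose that $U$ is partitioned into its brushes $C_1,\dots,C_q$, and that $Y\subseteq U$ meets each in at least three points. Then $Y'\subseteq U$ has the same shape as $Y$ if and only if $|Y'\cap C_i|=|Y\cap C_i|$ for all $i$.

*Proof.* Passing from $U$ to $Y$ preserves the forks and only shortens the brushes. This proves the "if" direction.

Conversely, suppose the shapes agree. Then $Y'$ has as many cherries as $U$. The parents of its cherries are incomparable internal nodes of $T(U)$, so one lies on each bottom segment. Hence $T(Y')$ has the same forks as $T(U)$, and the isomorphism with $T(Y)$ matches the traces of each segment of $U$.

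Within a segment, ignore the last two teeth of $Y'$ if it is a bottom segment. The remaining label sequence of $Y'$ equals that of $Y$. It is a subsequence of the label sequence of $U$ with the same number of runs, so its $i$th run lies in the $i$th brush of the segment. The ignored teeth then lie in the last brush. Thus the counts agree. ∎

Put $\theta=1/116$ and $z_0=R^{133}$.

**Lemma 11.** Suppose that $M$ has fewer than $S$ cherries and $|M|=z>z_0$. Then some $U\subseteq M$ is partitioned into at most $2R$ brushes $C_i$, each of size at least $zR^{-116}$, with
$$\sum_i(|C_i|/z)^\theta\ge1-2/R.$$

*Proof.* Delete the teeth of all segments with fewer than $z/(2SR)$ teeth. This loses at most $z/R$ points. The teeth of each surviving segment stay in one segment, so every segment now has at least $z/(2SR)$ teeth.

Consider a segment with $w$ teeth, of which $\varepsilon w\le w/2$ have the minority label. If $\varepsilon\le1/R$, delete the minority teeth.

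Otherwise, cut the list into at most $2/\varepsilon$ consecutive windows, each with at most $\varepsilon w/2$ majority teeth. This is possible since $w\ge4R^2$. Some window has at least $\varepsilon^2w/2\ge\varepsilon^3w$ minority teeth. Keep these, and keep the majority teeth outside this window. The latter form at most two runs. If one of these runs has fewer than $\varepsilon w/4$ teeth, delete it. At least $(1-7\varepsilon/4)w\ge(1-\varepsilon)^6w$ majority teeth remain. The resulting brushes $C$ therefore satisfy
$$\sum_C(|C|/w)^{1/6}\ge(1-\varepsilon)+\sqrt\varepsilon\ge1.$$

In both cases this sum is at least $1-1/R$, and each brush has at least $w/R^3\ge zR^{-116}$ points. Summing over the segments, and using $\theta\le1/6$ and the subadditivity of $x^{1/6}$, gives the required inequality.

If there are more than $2R$ brushes, delete whole brushes one at a time until at most $2R$ remain. A deletion splits no brush and merges at most one pair of brushes. So at least $R$ brushes remain, and the sum is at least $R\cdot R^{-116\theta}=1$. ∎

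### Blocks

**Lemma 12.** Let $j\le h$, and let $M\subseteq[n_j]$ be tame with $|M|\ge b$. Then $M$ contains $b$-sets $B_1<\dots<B_s$, called blocks, with
$$s\ge(1-3/R)^j(|M|/z_0)^\theta.$$
Moreover, for each $i$ there is a definable $\{0,1\}$-valued function $f_i$ on $u_i$-sets, with $u_i\le1+6Rj$, such that on subsets $Y$ of $\bigcup_lB_l$:

1. $f_i(Y)$ depends only on the numbers $|Y\cap B_l|$;
2. $f_i$ is not identically zero;
3. $f_i(Y)=0$ unless $Y$ meets $B_i$.

*Proof.* We induct on $j$. If $|M|\le z_0$, take one block and the constant function 1 on singletons.

Otherwise $j\ge1$. Take $U$ and its brushes $C_1,\dots,C_q$ from Lemma 11. Each brush has at least $2b$ points. Apply induction to each tame set $\lambda(C_l^-)$ and pull its blocks back to $C_l$. The blocks do not interleave, because brushes are intervals of $U$ and $\lambda$ is monotone. There are enough of them, since $\sum_l(|C_l|-1)^\theta\ge(1-3/R)|M|^\theta$.

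Consider a block in $C_l$, and let $g$ be its function on $u$-sets. Call $Y\subseteq U$ *regular* if it has $u+2$ points in $C_l$ and three points in every other brush. By Lemma 10, the regular sets are exactly the subsets of $U$ of one particular shape. In a regular set, $Y^*=(Y\cap C_l)^-$ occupies fixed positions.

For any set $Y$ of that shape, define $Y^*$ by these positions and put $f(Y)=g(\delta(Y^*))$. Put $f=0$ on all other shapes. Then $f$ is a definable function on sets of size $u+2+3(q-1)\le u+6R$.

For regular $Y$ inside the blocks, (1) shows that $\delta(Y^*)$ is the $\lambda$-image of the $u$ points of $Y\cap C_l$ farthest from the base. This gives properties 1 and 3.

For property 2, pull back a $u$-set on which $g=1$. By property 1 for $g$, we may move its points to the ends of their blocks farthest from the base. Since $b\ge u+2$, we can add two points nearer the base. Finally, add three points from a block in each other brush. ∎

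*Proof of Proposition 8 when the free set is tame.* Lemma 12 with $j=h$ gives $u_i\le\Delta$ and $s\ge e^{-4}R^{867/116}\ge\rho\Delta$. Condition on all coordinates outside the blocks. Give every remaining variable weight 1, and put $\sigma_l=\sum_{y\in B_l}x_y$.

In $\mathbb A$, the element $\sigma_l^a/a!$ is the sum of all $a$-fold products of distinct variables from $B_l$. Hence the part of $P_{f_i}$ of degree $u_i$ is $g_i(\sigma)$, where $g_i$ is a nonzero homogeneous polynomial divisible by $T_i$.

The lexicographically leading monomials of the $g_i$ together involve all $s$ variables, and each involves at most $\Delta$. Choose $\rho$ of them greedily so that each involves a new variable. Their exponent vectors are linearly independent, so the corresponding $g_i$ are algebraically independent. Lemma 9 applies. ∎

## 7. Sets that are not tame

Suppose the free set $M$ has a descendant $M^*\subseteq[n_{h-j}]$ with at least $S$ cherries. Iterating (1) gives a monotone injection $\iota:M^*\to M$ and integers $a,a'\ge0$ with $a+a'=j$ that have the following property. For $Y\subseteq M^*$ with $|Y|>j$, applying $\delta$ to $\iota(Y)$ a total of $j$ times gives $Y$ without its $a$ smallest and $a'$ largest points. We use $\iota$ to index source coordinates by points of $M^*$. Put $e=R+1>j$.

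### Gadgets

For disjoint pairs $\pi_i=\{y_i^0,y_i^1\}$, $1\le i\le d$, the *alternating sum* of a function $\kappa$ on $d$-sets is
$$\sum_{\epsilon\in\{0,1\}^d}(-1)^{\epsilon_1+\dots+\epsilon_d}\kappa(\{y_1^{\epsilon_1},\dots,y_d^{\epsilon_d}\}).$$

**Lemma 13.** For some $d\in\{2,3\}$, the set $M^*$ contains at least $\lfloor R^{22}/3\rfloor$ *gadgets* $O_1<O_2<\cdots$, each consisting of $d$ pairs $\pi_1<\dots<\pi_d$. There is also a function $\kappa$ on $d$-subsets of their union $M'$ such that:

(i) the alternating sum of $\kappa$ is $1$ on the pairs of any gadget, and $0$ on any other choice of $d$ pairs from the gadgets;

(ii) if $Z$ occupies $d$ given consecutive positions of a $u$-set $Y\subseteq M'$, avoiding the first $e$ and last $e$ positions, then $\kappa(Z)$ agrees with a definable function of $\iota(Y)$.

*Proof.* For $y_1<y_2<y_3$, let $\psi(y_1,y_2,y_3)=\mathbf 1[\delta(y_1,y_2)>\delta(y_2,y_3)]$. Put $w=R^{22}$, and let $M^\circ$ contain one point of each cherry of $M^*$. It suffices to obtain $\pm1$ in (i), since we may relabel a pair.

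Suppose that $T(M^\circ)$ has height at least $2w$. By Lemma 3(a), some $w$ cherries are arranged in a comb. Let $d=2$, and let $\kappa$ indicate that two points form one of these cherries. On their union, $\psi(y_1,y_2,y_3)=\kappa(y_2,y_3)$ for a left comb, and $1-\psi(y_1,y_2,y_3)=\kappa(y_1,y_2)$ for a right comb.

Group the cherries into disjoint consecutive triples. In each triple, pair a point of the first cherry with the smaller point of the second, and pair the larger point of the second with a point of the third. These gadgets satisfy (i).

Now suppose that the height is less than $2w$. Call a node of $T(M^\circ)$ heavy if it has more than $(2w)^3$ leaves below it. There are at least $w$ minimal heavy nodes. Otherwise there would be fewer than $2w^2$ heavy nodes, giving $|M^\circ|\le4w^2(2w)^3<S$.

By Lemma 3(b), below each minimal heavy node there are points $v_1<\dots<v_6$ with tree
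$$\big(v_1,(((v_2,v_3),(v_4,v_5)),v_6)\big).$$
Take $d=3$, $\kappa=\psi$, and the pairs $v_1v_2$, $v_3v_4$, $v_5v_6$. The function $\psi$ equals 1 exactly on the four transversals containing $v_1$ and on $v_2v_4v_5$, so its alternating sum is $\pm1$. In any other choice of three pairs, some gadget supplies exactly one pair. The gadgets lie in disjoint subtrees, so $\psi$ does not depend on the choice within that pair. This proves (i).

In both cases, $\kappa(Z)$ is determined by the value of $\psi$ on three points among $Z$ and its two neighbours in $Y$. These points survive the $j$ applications of $\delta$, in fixed positions. This proves (ii). ∎

### Independent polynomials

Let $\alpha,\beta$ be noncommuting letters, and let $s=4R^5$. With commuting indeterminates $T_i,U_i$, put
$$E'=\prod_{i=1}^s\exp(T_i\beta)\exp(U_i\alpha),\qquad E=\exp(T_0\beta)\exp(U_0\alpha)\,E'\exp(T_{s+1}\beta).$$
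All series are truncated after words of length $\Delta<p$. Write $E_v$ and $E'_v$ for the coefficients of a word $v$.

**Lemma 14.** There are $\rho$ words $v$, each of length at most $\Delta/3$ and each beginning and ending with $\beta^e$, whose coefficients $E_v$ are algebraically independent over $\mathbb F_p$.

*Proof.* Let $\ell=\lceil\log_2R^5\rceil$, and order the letters by $\beta<\alpha$. We use these standard facts about Lyndon words of length $\ell$ [Re].

- There are at least $2^\ell/(2\ell)\ge\rho$ of them.
- Each begins with $\beta$ and ends with $\alpha$.
- Each such word $w$ has an iterated commutator bracketing equal to $w$ plus an integer combination of lexicographically larger words.

We first show that the $E'_w$, for these words $w$, are algebraically independent. The argument is that of the Chow–Rashevskii theorem. Work over $\overline{\mathbb F}_p$, modulo words of length greater than $\ell$. This algebra has dimension less than $s$.

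Let $V_i$ be the Zariski closure of the set of products of $i$ factors $\exp(t\beta)\exp(t'\alpha)$. The $V_i$ are irreducible and increasing, so $V_i=V_{i+1}$ for some $i\le s$. Then $V_i$ is invariant under right multiplication by these factors. Hence $V_s$ contains the group generated by all $\exp(t\alpha)$ and $\exp(t\beta)$.

Iterated group commutators give $1+tP$ for every scalar $t$ and every bracket $P$ of length $\ell$. Their products give $1+P$ for every linear combination $P$ of such brackets. By the third fact above, $V_s$ projects onto the whole space of Lyndon coordinates. This proves the independence of the $E'_w$.

Now take $v=\beta^e\alpha w\beta^e$. The part of $E_v$ of highest total degree in $T_0,U_0,T_{s+1}$ is
$$T_0^eU_0T_{s+1}^eE'_w/(e!)^2.$$
These leading parts are algebraically independent, and therefore so are the $E_v$. ∎

*Proof of Proposition 8 when the free set is not tame.* From the gadgets, choose
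$$B_0<\mathcal G_0<B_1<\dots<B_s<\mathcal G_s<B_{s+1}.$$
Here each $\mathcal G_i$ consists of $16b$ gadgets, and each block $B_i$ consists of one point from each of $b$ further gadgets. Lemma 13 supplies enough gadgets.

Reveal the integer sum of the two bits in every pair of every $\mathcal G_i$. Call a gadget *active* if all its sums equal 1. Gadgets are active independently, each with probability at least $1/8$. By Chernoff's inequality, every $\mathcal G_i$ has at least $b$ active gadgets, except with probability at most $(s+1)\exp(-b/4)$.

Keep the first $b$ active gadgets in each group, and reveal all coordinates outside the kept gadgets and the blocks. What remains is a uniform cube. It has one variable $x_y$ for each block point, and one variable $z_\pi$ for each kept pair, whose two bits are $(z_\pi,1-z_\pi)$.

Give these variables weights $\Delta+1$ and $\Delta+2$, respectively. Monomials of degree at most $\Delta$ are then ranked first by degree and next by the number of pair variables. In $\mathbb A$, substitute
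$$T_i=\sum_{y\in B_i}x_y,\qquad U_i=\sum_{O\in\mathcal G_i\text{ kept}}\ \prod_{\pi\in O}z_\pi.\tag{2}$$
These elements have the form required of the $\sigma_i$ in Lemma 9.

Let $v$ be a word from Lemma 14. Assign length 1 to $\beta$ and length $d$ to $\alpha$, and let $u\le\Delta$ be the resulting length of $v$. Cut a $u$-set $Y\subseteq M'$ into consecutive pieces according to $v$. Let $f_v(Y)$ be the product of $\kappa$ over the $\alpha$-pieces. By Lemma 13(ii), $f_v$ extends to a definable function on $u$-subsets of $[n]$.

Consider a monomial of degree $u$ in $P_{f_v}$, viewed as a function on the remaining cube. Its variables are linearly ordered, because the pairs and block points do not interleave. Its coefficient is the alternating sum of $f_v$ over the choices within its pairs. If a pair occupies a $\beta$-position, this coefficient is zero.

The highest possible weight therefore occurs when all $\alpha$-positions hold pairs and all $\beta$-positions hold block points. By Lemma 13(i), the coefficient is then 1 if every $\alpha$-piece is a gadget, and 0 otherwise. For square-zero elements $Z$ we have $\prod(1+Z\alpha)=\exp(\alpha\sum Z)$, and likewise for $\beta$. So the sum of these monomials is exactly $E_v$ under the substitution (2).

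Thus $P_{f_v}$ equals $E_v$ plus terms of lower weight. Lemmas 14 and 9 give
$$\Pr[F(X)\in\mathcal T]\le14/R^2+(s+1)\exp(-b/4)\le1/(2R).$$
This completes the proofs of Proposition 8 and Theorem 2. ∎
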